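\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{notation}{Notation}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[Averages along weakly equidistributed sequences]
{Optimal bounds for averages of multiplicative functions along weakly equidistributed sequences}
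\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find how accurately a sequence must be equidistributed for the average of a non-negative
multiplicative function over its values to satisfy the expected upper bound, and likewise the
expected lower bound. For every lesser accuracy we find the optimal exponent in the upper bound.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The method of Erd\H os \cite{Er} for bounding divisor sums over polynomial values was extended to
general multiplicative functions by Wolke \cite{Wo}, Shiu \cite{Sh} and Nair \cite{Na}. Wider classes
of functions were treated by Nair--Tenenbaum \cite{NT}, Henriot \cite{He} and Wright \cite{Wr}, and
polynomials in several variables by La Bret\`eche--Browning \cite{BB} and
La Bret\`eche--Tenenbaum \cite{BT}.

Wolke's theorem concerns an arbitrary sequence $c_a$, of which one only knows approximately how often
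it is divisible by each small integer. Chan, Koymans, Pagano and Sofos \cite{CKPS} extended it to
weighted sums
\[ \Sigma(f)=\sum_{a\in\mathcal A}\chi(a)f(c_a). \]
They also reduced the accuracy required. Wolke needs to save every power of the logarithm, whereas
they allow a relative error as large as the square of the sieve density. In this paper we allow an
arbitrary relative error. The upper bounds are Theorems~\ref{t:all} and~\ref{t:mult}, the lower bound
is Theorem~\ref{t:low}, and Theorem~\ref{t:opt} shows that the exponents in all three are optimal.

\subsection{The upper bound}
Throughout the paper we fix $A\ge1$, $B\ge2$ and $\theta\in(0,1/2]$.

\begin{definition}[Density functions]
A density function is a multiplicative $h:\mathbb N\to[0,\infty)$ with
$h(p^e)\le Bp^{-\max\{1,\theta e\}}$ for all primes $p$ and all $e\ge1$. We write
$\tilde h(d)=h(d)\prod_{p\mid d}(1+B/p)$.
\end{definition}

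\begin{definition}[A class of functions]
Put $\epsilon_0=\theta^2/(100B)$. The class $\cM$ consists of all $f:\mathbb N\to[0,\infty)$ such that
$f(mn)\le f(m)\min\{A^{\Omega(n)},An^{\epsilon_0}\}$ whenever $\gcd(m,n)=1$.
\end{definition}

\begin{definition}[Equidistribution with a given precision]\label{d:eq}
Let $M\ge3$, $\Delta\ge0$, and let $h$ be a density function. Let $\mathcal A$ be a finite set,
$\chi:\mathcal A\to[0,\infty)$ a function, and $c_a\le M^B$ positive integers indexed by $\mathcal A$.
This weighted sequence is \emph{equidistributed with precision $\Delta$} if
\begin{equation}\label{e:hyp}
\Big|\sum_{a:\ d\mid c_a}\chi(a)-h(d)M\Big|\le B\e^{-\Delta}\tilde h(d)M+BM^{1-\theta}
\qquad\text{for all }d\le M^\theta.
\end{equation}
\end{definition}

Define
\[ \lambda=\sum_{p\le M}h(p),\qquad \cT(f)=M\e^{-\lambda}\sum_{n\le M}f(n)h(n). \]
The hypotheses of \cite[Theorem 1.9]{CKPS} imply the ones above, for suitable $A,B,\theta$, with
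$\Delta=2\lambda$. Its conclusion is $\Sigma(f)\ll\cT(f)$. For general $\Delta$ the relevant quantity is
\begin{equation}\label{e:L}
L=L(\lambda,\Delta)=\frac1\pi\int_0^\pi\big(\lambda(1+\cos t)-\Delta\big)_+\,dt .
\end{equation}
It vanishes for $\Delta\ge2\lambda$. If $\Delta=\lambda(1+\cos\varphi)$ with $0\le\varphi\le\pi$, then
\begin{equation}\label{e:Lphi}
L=\frac\lambda\pi(\sin\varphi-\varphi\cos\varphi)\asymp\lambda\varphi^3
\asymp\lambda^{-1/2}(2\lambda-\Delta)^{3/2}.
\end{equation}

\begin{theorem}[The upper bound]\label{t:all}
For every sequence that is equidistributed with precision $\Delta\ge0$ and every $f\in\cM$ we have
\[ \Sigma(f)\ll \e^{L}(2+L)^{C}\,\cT(f), \]
where $C$ and the implied constant depend only on $A,B,\theta$.
\end{theorem}

\begin{remark}[The assumption of Chan--Koymans--Pagano--Sofos]
By \eqref{e:Lphi}, the bound $\Sigma(f)\ll\cT(f)$ persists as long as
\[ \Delta\ge2\lambda-O(\lambda^{1/3}). \]
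We shall see that the factor $\e^L$ is attained. Hence this condition is necessary and sufficient for
that bound to hold for all sequences and all $f\in\cM$. For $h(p)=1/p$ and a relative error
$1/\log M$, the loss is $(\log M)^{1/\pi}(\log\log M)^{O(1)}$.
\end{remark}

An individual multiplicative function can need far less precision.

\begin{definition}[The critical precisions]
For $0\le r<1$ let
\[ K_r(t)=\frac{(1-r)^2(1+\cos t)}{1-2r\cos t+r^2}, \]
and let $K_1=0$. For $y\ge0$ and $0<\sigma\le1$ put
\begin{equation}\label{e:gamma}
\gamma_\sigma(y)=\frac1\sigma\max_{0\le r\le1}\Big\{\frac1\pi\int_0^{\pi\sigma}K_r(t)\,dt-y(1-r)\Big\}.
\end{equation}
Let $\gamma_0$ vanish for $y\ge1$, and let its graph over $[0,1]$ be the cycloid
\[ \gamma_0\Big(\frac{\varphi-\sin\varphi}{\pi}\Big)=1+\cos\varphi\qquad(0\le\varphi\le\pi). \]
For multiplicative $f$ write $\Gamma_\sigma=\sum_{p\le M}h(p)\gamma_\sigma(f(p))$ and
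\[ \Delta^-(f)=\Gamma_0,\qquad \Delta^+(f)=\max_{0\le\sigma\le1}\Gamma_\sigma,\qquad
L_f=\max_{0\le\sigma\le1}\sigma(\Gamma_\sigma-\Delta). \]
\end{definition}

By Lemma~\ref{l:gamma} the maxima exist, and $\Delta^+(f)\le2\sum_{p\le M}h(p)(1-f(p))_+$.

\begin{theorem}[The upper bound for a multiplicative function]\label{t:mult}
In the setting of Theorem~\ref{t:all}, let $f$ be multiplicative and fix $\epsilon>0$. Then
\[ \Sigma(f)\ll\e^{L_f+\epsilon\lambda}\,\cT(f). \]
If $\Delta\ge\Delta^+(f)+\epsilon\lambda$, then $\Sigma(f)\ll\cT(f)$. The implied constants depend
only on $A,B,\theta,\epsilon$.
\end{theorem}

\begin{example}\label{x:const}
Suppose that $f(p)=y\in[0,1]$ for all $p$. Lemma~\ref{l:gamma}(c) gives $L_f=(L-\lambda y)_+$.
Therefore $\Delta^+(f)=\lambda(1+\cos\varphi)$, where $\sin\varphi-\varphi\cos\varphi=\pi y$.
\end{example}

\subsection{The lower bound}
Here the critical precision is given by the cycloid.

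\begin{theorem}[The lower bound]\label{t:low}
Fix $\epsilon>0$. Let $f\in\cM$ be multiplicative, with $\inf_pf(p^e)>0$ for each $e\ge1$. Assume
that $h(p^e)\le B/p^2$ for all $e\ge2$. If $M\ge M_0$ and the sequence is equidistributed with precision
$\Delta\ge\Delta^-(f)+\epsilon\lambda+\Delta_0$, then
\[ \Sigma(f)\gg\cT(f). \]
Here $M_0$, $\Delta_0$ and the implied constant depend only on $A,B,\theta,\epsilon$ and the infima.
\end{theorem}

\begin{remark}[The earlier lower bound]
In \cite[Theorem 1.13]{CKPS} it is assumed that $\Delta-2\lambda\to\infty$. This implies our condition
for some $\epsilon>0$, because $\gamma_0(y)<2$ for $y>0$. That statement has no counterpart of our
extra assumption on $h(p^e)$, but some such assumption is necessary. Indeed, for $c_n=n^2$, $n\le M$, one has
$h(p^e)=p^{-\lceil e/2\rceil}$, $\Sigma(1)\le M$ and $\cT(1)\asymp M\log M$.
\end{remark}

\begin{example}
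Let $h(d)=1/d$, let $f$ be the reciprocal of the divisor function, and let the relative error be
$(\log M)^{-c}$. The results of \cite{CKPS} need $c\ge2$. We obtain the upper bound for
$c>0.671\ldots$ and the lower bound for $c>0.326\ldots$.
\end{example}

\subsection{Optimality}

\begin{theorem}[Optimality]\label{t:opt}
Let $M$ be large. Let $h$ be a density function supported on square-free integers, with $h(p)\le1/2$
for all $p$ and $h(p)=0$ for $p>M^{1/(\log\log M)^2}$. Let $f\in\cM$ be multiplicative, let
$0\le\Delta\le2\lambda$, and fix $\epsilon>0$.
\begin{enumerate}
\item[(a)] Some sequence equidistributed with precision $\Delta$ has $\Sigma(f)\gg\e^{L_f}\cT(f)$.
\item[(b)] If $\Delta\le\Delta^-(f)-\epsilon\lambda$, then some such sequence has
$\Sigma(f)\ll(1+\lambda)^{-1/3}\cT(f)$.
\end{enumerate}
These sequences satisfy Definition~\ref{d:eq} with $\theta=1/2$, and with $B$ replaced by a constant
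depending only on $B$.
\end{theorem}

Taking for $f$ the indicator function of $\{1\}$ gives $L_f=L$, so the factor $\e^L$ in
Theorem~\ref{t:all} is attained. If $\Delta\le\Delta^+(f)-\epsilon\lambda$, then
$L_f\gg_\epsilon\lambda$ by the uniform continuity in Lemma~\ref{l:gamma}. Thus both parts of
Theorem~\ref{t:mult}, as well as Theorem~\ref{t:low}, are sharp apart from the terms $\epsilon\lambda$.
Discarding the primes above $M^{1/(\log\log M)^2}$ changes $\lambda$, $L_f$ and $\Delta^\pm(f)$ by only
$O(\log\log\log M)$. We do not determine the correct power of $2+L$ in Theorem~\ref{t:all}, nor the
secondary terms hidden in $\epsilon\lambda$.

\begin{remark}[The method]
The reduction to a sieve problem in \S\S\ref{s:start}--\ref{s:ii} is a version of the
Erd\H os--Wolke--Shiu argument, as used in \cite{NT,CKPS}. The new ingredient is a family of sieve weights
that are insensitive to relative errors. They are built from power series with positive coefficients
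that are small on an arc of the unit circle. Related extremal problems were studied by
Borwein--Erd\'elyi \cite{BE} and applied to population recovery in \cite{DOS,PSW}. Our proof of
positivity uses Hayman's saddle point method \cite{Ha}, in the spirit of De Angelis \cite{DA}.
\end{remark}

\begin{notation}
We write $x_+=\max\{x,0\}$, and $d\,\|\,n$ when $d\mid n$ and $\gcd(d,n/d)=1$. For a set of primes
$\cQ$ we put $h(\cQ)=\sum_{p\in\cQ}h(p)$, and $\omega_\cQ(n)$ is the number of $p\in\cQ$ dividing $n$.
The coefficient of $w^k$ in a power series $P$ is $P_k$. Implied constants may depend on
$A,B,\theta,\epsilon$. Results of \cite{CKPS} are numbered as in its arXiv version.
Further recurring symbols are listed below.
\begin{center}
\begin{tabular}{|l|l|}\hline
Symbols & Defined in\\\hline
$F,\hat h$ & before Lemma~\ref{l:arith}\\
$b_r,H,\Phi$ & before Lemma~\ref{l:gamma}\\
$\mu$ & Lemma~\ref{l:pos}\\
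$p_0,Z,z_\pm,\lambda_0,J,\cP,W$ & \eqref{e:par}--\eqref{e:W}\\
$\E G,\|G\|,R(G)$ & \eqref{e:norm} and \eqref{e:R}\\
$\cQ_i,\ell_i,y_i,U$ & \S\ref{s:classes}\\\hline
\end{tabular}
\end{center}
\end{notation}

\section{Preliminary lemmas}

Lemmas~\ref{l:arith} and~\ref{l:gamma} are elementary. Lemmas~\ref{l:pos}--\ref{l:prob} construct the
power series and involve no arithmetic. Lemmas~\ref{l:fund}--\ref{l:sieve} turn them into a sieve.

Let $F$ be the multiplicative function with $F(p^e)=\min\{A^e,Ap^{e\epsilon_0}\}$. Removing one prime
power at a time shows that $f(mn)\le f(m)F(n)$ for $f\in\cM$ and coprime $m,n$. Put
$\hat h(d)=h(d)\prod_{p\mid d}(1+B/p)^3$.

\begin{lemma}\label{l:arith}
Let $f\in\cM$.
\begin{enumerate}
\item[(a)] If $0\le\beta\le\theta/4$ and $p^\beta\ll1$, then
$\sum_{e\ge1}eF(p^e)\hat h(p^e)p^{e\beta}\ll1/p$.
\item[(b)] We have $\sum_{n\le M}f(n)\hat h(n)\ll\sum_{n\le M}f(n)h(n)$.
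\item[(c)] If $f$ is multiplicative, then
$\sum_{n\le M}f(n)h(n)\asymp\prod_{p\le M}\sum_{e\ge0}f(p^e)h(p^e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), each term with $e<2/\theta$ is $O(1/p)$, and the other terms are $O(ep^{-e\theta/2})$.

For (b), write $\hat h(n)=h(n)\sum_{k\|n}t(k)$ with $t\ge0$ multiplicative and $t(p^e)\ll1/p$. Then
use $f(n)\le f(n/k)F(k)$, and note that $\sum_kt(k)F(k)h(k)\ll1$ by (a).

For (c), weight the integers composed of primes $p\le M^u$ by $fh$. By (a), the mean of $\log n$ is
$O(u\log M)$. So for a small constant $u$, at least half of the weight lies on $n\le M$. The primes in
$(M^u,M]$ contribute $O(1)$ to the product. The opposite inequality is trivial.
\end{proof}

For $r<1$ let $b_r(w)=(r-w)/(1-rw)$, and let $b_1=1$. Then $K_r(t)=1-\Re b_r(\e^{it})$. For $r<1$ this
decreases from $2$ to $0$ on $[0,\pi]$. For $c,x\ge0$ define
\[ H(c,r)=\frac1\pi\int_0^\pi(K_r(t)-c)_+\,dt,\qquad
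\Phi(x)=\int_0^1\frac{2x^2}{x^2+\pi^2u^2}\,du. \]
Changing variables by the automorphism $b_r$ of the disc gives, for $r<1$,
\begin{equation}\label{e:H}
H(c,r)=\frac1\pi\int_0^\pi\frac{1-r^2}{1-2r\cos t+r^2}\,(1-\cos t-c)_+\,dt .
\end{equation}
In particular, $H(0,r)=1-r$ and $H(c,0)=L(1,c)$.

\begin{lemma}\label{l:gamma}\leavevmode
\begin{enumerate}
\item[(a)] We have $\gamma_0(y)=\sup_{x\ge0}(\Phi(x)-xy)$. Uniformly for $0\le x\le1/\sigma$,
\[ \frac1{\pi\sigma}\int_0^{\pi\sigma}K_{1-\sigma x}(t)\,dt=\Phi(x)+O(\sqrt\sigma). \]
\item[(b)] The function $\gamma_\sigma(y)$ is uniformly continuous on $[0,1]\times[0,\infty)$ and
non-increasing in $y$. It satisfies $0\le\gamma_\sigma(y)\le2(1-y)_+$.
\item[(c)] For $c,y\ge0$ we have $\max_\sigma\sigma(\gamma_\sigma(y)-c)=(L(1,c)-y)_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) With $x=\pi\cot(\varphi/2)$ we have $\Phi(x)-xy=(\varphi-\pi y)\cot(\varphi/2)$. Its derivative in
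$\varphi$ has the sign of $\pi y-\varphi+\sin\varphi$, which gives the first claim. For $r=1-\sigma x$,
\[ K_r(\pi\sigma u)=\frac{x^2(1+\cos\pi\sigma u)}{x^2+2r\sigma^{-2}(1-\cos\pi\sigma u)} . \]
We may take $\sigma$ small. If $x\le\sigma^{-1/2}$, this is $1+O(\sqrt\sigma)$ times the integrand of
$\Phi$. Otherwise both are $2+O(\sigma)$.

(b) Continuity for $\sigma>0$ is clear. Since $\Phi\le2$ and $\Phi(1/\sigma)=2+O(\sigma^2)$, part (a)
gives $\gamma_\sigma=\gamma_0+O(\sqrt\sigma)$ uniformly in $y$. Each $\gamma_\sigma$ is convex and
non-increasing, takes values in $[0,2]$, and vanishes for $y\ge1$ because $H(0,r)=1-r$.

(c) As $K_r$ is monotone, the left side equals $\max_r\{H(c,r)-y(1-r)\}$. So it suffices to prove
$H(c,r)\le(1-r)H(c,0)$ for $0<r<1$. The function
$\big(\frac{1-r^2}{1-2r\cos t+r^2}-(1-r)\big)(1-\cos t)$ has integral $0$ on $[0,\pi]$ and changes sign
once, from positive to negative. Its integral against the non-decreasing function
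$(1-c/(1-\cos t))_+$ is therefore at most $0$.
\end{proof}

The point of the next lemma is that $\mu$ does not depend on $\psi$.

\begin{lemma}\label{l:pos}
There is an absolute integer $\mu\ge2$ with the following property. Let $\psi$ be holomorphic and
zero-free for $|w|<1$ and positive on $(-1,1)$. Assume that $\Im(w\psi'/\psi)\ge0$ when $\Im w\ge0$.
Put $\Psi=\psi/(1-w)^\mu$ and $N=w\Psi'/\Psi$. Then all coefficients of $\Psi$ are positive, and for
each $k\ge1$ there is $r\in(0,1)$ with
\[ \Psi_k\gg\Psi(r)r^{-k}(rN'(r))^{-1/2}. \]
The implied constant is absolute.
\end{lemma}

\begin{proof}
All implied constants in this proof are independent of $\mu$. If $\sum a_n\zeta^n$ has real
coefficients and non-negative imaginary part in the upper half of the unit disc, then $|a_n|\le na_1$
for $n\ge1$. This classical fact follows from the Fourier sine formula and
$|\sin nt|\le n|\sin t|$. We apply it on the disc $|w-r|<1-r$, where $0\le r<1$. Applied to
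$w\psi'/\psi$, it gives $N'(r)\ge\mu/(1-r)^2$. Applied to $N$, it gives
\begin{equation}\label{e:taylor}
N(w)=N(r)+N'(r)(w-r)\Big(1+O\Big(\frac{|w-r|}{1-r}\Big)\Big)\qquad\Big(|w-r|\le\frac{1-r}2\Big).
\end{equation}
Choose $r$ with $N(r)=k$. Put $s^2=rN'(r)$ and $X=s(1-r)$, so that $X^2\ge\mu r$. We have
\[ \frac{\Psi_kr^k}{\Psi(r)}=\frac1{2\pi}\int_{-\pi}^\pi\e^{\Xi(t)}dt,\qquad
\Xi(t)=i\int_0^t\big(N(r\e^{iu})-k\big)\,du . \]
By \eqref{e:taylor}, $\Xi(t)=-\frac12s^2t^2(1+O(|t|/(1-r)))$ for $|t|\le(1-r)/2$. Hence
$\Re\Xi(t)\le-s^2t^2/4$ for $|t|\le t_0=c_0(1-r)$, where $c_0$ is a small absolute constant. This range
contributes $s^{-1}(\sqrt{2\pi}+O(1/X))$ to the integral.

The hypothesis says that $|\psi(r\e^{it})|$ is non-increasing in $|t|\le\pi$. Since $\mu\ge2$, so is
$|\Psi(r\e^{it})||1-r\e^{it}|^2$. The range $|t|>t_0$ therefore contributes
\[ \ll\e^{-c_0^2X^2/4}(1-r)^2\int_{-\pi}^\pi\frac{dt}{|1-r\e^{it}|^2}\ll\frac1{sX}. \]
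This proves the lemma when $X$ exceeds an absolute constant $X_0$.

If $X\le X_0$, then $r\le X_0^2/\mu$, which is small for large $\mu$. The coefficient bound at the
origin gives $N(w)=N'(0)w(1+O(r))$ and $N'(w)=N'(0)(1+O(r))$ for $|w|\le r$. Thus
$k\asymp s^2\ll1$ and $\Xi(t)=k(\e^{it}-1-it)+O(1/\mu)$. It follows that
$\Psi_kr^k/\Psi(r)=\e^{-k}k^k/k!+O(1/\mu)\gg1/s$ once $\mu$ is large enough.
\end{proof}

For $\ell\ge1$ and $c\ge0$ we use the outer function
\begin{equation}\label{e:psi}
\psi(w)=\exp\Big(-\frac\ell{2\pi}\int_{-\pi}^\pi\frac{\e^{it}+w}{\e^{it}-w}\,(1-\cos t-c)_+\,dt\Big).
\end{equation}

\begin{lemma}\label{l:psi}
The function \eqref{e:psi} satisfies the hypotheses of Lemma~\ref{l:pos}. Put $N_\psi=w\psi'/\psi$.
For $|w|<1$ and $0\le r<1$ we have
\[ |\psi(w)|\le\min\{1,\e^{c\ell}|\e^{\ell(w-1)}|\},\quad
\psi(r)=\e^{-\ell H(c,r)}\ge\e^{-\ell(1-r)},\quad 0\le N_\psi'(r)\le\ell . \]
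If $c=\gamma_0(x)$ with $0\le x<1$, then $N_\psi(r)\le\ell x$.
\end{lemma}

\begin{proof}
The function $-\log|\psi|$ is the Poisson integral of $u(t)=\ell(1-\cos t-c)_+$. With \eqref{e:H},
this gives the first two assertions. Further, $\Im N_\psi$ is the Poisson integral of the odd function
$u'$, and $0\le u'\le\ell\sin t$ on $[0,\pi]$. So $0\le\Im N_\psi(w)\le\ell\Im w$ in the upper half
disc, and hence $0\le N'_\psi(r)\le\ell$. Finally, if $c=1+\cos\varphi>0$, then
\[ N_\psi(r)\le N_\psi(1)=\frac1\pi\int_0^\pi\frac{u(t)}{1-\cos t}\,dt
=\frac\ell\pi(\varphi-\sin\varphi).\qedhere \]
\end{proof}

\begin{lemma}\label{l:P}
Let $\ell\ge1$, $c\ge0$ and $L'=L(\ell,c\ell)$. There is a power series $P$ with non-negative
coefficients such that $P(0)=1$ and
\[ |P(w)|\ll\e^{L'}(2+L')^{3\mu}\min\{1,\e^{c\ell}|\e^{\ell(w-1)}|\}\qquad(|w|\le1). \]
\end{lemma}

\begin{proof}
If $\ell<2$, take $P=1$. Otherwise we may assume $L'\ge1$, since if $L'<1$ we can decrease $c$ until
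$L'=1$. Write $c=1+\cos\varphi$, so that $L'\asymp\ell\varphi^3$. Put $\rho=1-1/\ell$ and
\[ \Theta(w)=(1+w)^9\psi(\rho w). \]
This function satisfies the hypotheses of Lemma~\ref{l:pos}. By Lemma~\ref{l:psi} we have
$\Theta(0)=\e^{-L'}$, $\Theta(1)\ge1$, and $\Theta(w)\ll\min\{1,\e^{c\ell}|\e^{\ell(w-1)}|\}$ for $|w|\le1$.

We claim that $\psi^{(j)}(\rho w)\ll(L'|1+w|^{-3})^j$ for $|w|=1$ and $j\le3$. If $|1+w|\le2\varphi$,
this follows from Cauchy's bound $\psi^{(j)}(\rho w)\ll\ell^j$. Otherwise $\rho w$ has distance
$\gg|1+w|$ from the arc carrying the integral in \eqref{e:psi}. Then
$(\log\psi)^{(j)}(\rho w)\ll L'|1+w|^{-j-1}$ for $j\ge1$, and the claim follows because $|\psi|\le1$.
Consequently $\Theta'''\ll L'^3$ on the unit circle. Parseval's identity and Cauchy's inequality now give
$\sum_jj^2|\Theta_j|\ll L'^3$.

Let $T\ge2$ be an integer. Put $Q_j=\binom{j+\mu-1}{\mu-1}$ for $0\le j\le T$, $Q_j=Q_T(T/j)^2$ for
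$j>T$, and $Q_j=0$ for $j<0$. For $k\le T$, the series $\Theta Q$ and $\Theta/(1-w)^\mu$ have the same
coefficient of $w^k$, and it is positive by Lemma~\ref{l:pos}. For $k>T$ and $j\ge0$ we have
\[ |Q_{k-j}-Q_k|\ll Q_k\,j^2/T. \]
Indeed, $Q_{k-j}/Q_k=1+O(j/k)$ if $j\le k/2$, and otherwise the difference is at most
$Q_T\le4Q_kj^2/T^2$. Thus $(\Theta Q)_k=Q_k(\Theta(1)+O(L'^3/T))$, which is positive for a suitable
$T\asymp L'^3$. Since $Q(1)\ll T^\mu$, we may take $P=\e^{L'}\Theta Q$.
\end{proof}

\begin{lemma}\label{l:prob}
Let $\ell\ge1$, $c\ge0$ and $0<\rho<1$. There is a probability distribution $(P_k)_{k\ge0}$ with the
following properties.
\begin{enumerate}
\item[(a)] $|P(w)\e^{\ell(1-w)}|\ll\e^{c\ell+3\ell(1-\rho)}$ for $|w|\le1+(1-\rho)/2$.
\item[(b)] $(1-\rho)^\mu\rho^k\ell^{-1/2}\inf_{0<r\le1}\e^{-\ell H(c,r)}r^{-k}\ll P_k\le1-\rho$.
\item[(c)] The variance is at most $\ell+\mu/(1-\rho)^2$. If $c=\gamma_0(x)$ with $0\le x<1$, then the mean
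is at most $\ell x+\mu/(1-\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $P(w)=\Psi(\rho w)/\Psi(\rho)$, with $\psi$ as in \eqref{e:psi} and $\Psi,N$ as in
Lemma~\ref{l:pos}. The mean is $N(\rho)$ and the variance is $\rho N'(\rho)$. So (a) and (c) follow from
Lemma~\ref{l:psi}. The lower bound in (b) follows from Lemma~\ref{l:pos}, because
$N'(r)\ll\ell(1-r)^{-2}$ and $\Psi(\rho)\le(1-\rho)^{-\mu}$; for $k=0$ let $r\to0$. The upper bound
follows by integrating $|P(\e^{it})|\le(1-\rho)^2|1-\rho\e^{it}|^{-2}$.
\end{proof}

We need the following consequence of \cite[Lemma 6.3]{IK}.

\begin{lemma}[Fundamental lemma]\label{l:fund}
There is $s_1=s_1(B)\ge1$ with the following property. Let $z\ge2$ and let $\cR$ be a set of primes in
$(2B,z]$. There are numbers $\nu_m^\pm\in[-1,1]$, supported on square-free $m\le z^{s_1}$ composed of
primes of $\cR$, such that
\[ \sum_{m\mid n}\nu_m^-\le\one_{\omega_\cR(n)=0}\le\sum_{m\mid n}\nu_m^+,\qquad
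\frac12\le\prod_{p\in\cR}(1-h(p))^{-1}\sum_m\nu^\pm_mh(m)\le2 . \]
\end{lemma}

From here to the end of \S\ref{s:low} we assume that $M$ is large and $\Delta\le(\log\log M)^2$. Put
\begin{equation}\label{e:par}
\begin{gathered}
p_0=100B^2,\qquad Z=M^{\theta/20},\qquad z_+=Z^{1/\max\{s_1,4AB\}},\\
\lambda_0=\lambda+2,\qquad J=\lceil6\lambda_0(\lambda_0+\Delta)\rceil,\qquad z_-=z_+^{1/J}.
\end{gathered}
\end{equation}
Let $\cP$ be the set of primes in $(p_0,z_-]$. By Mertens' theorem, $\lambda\ll\log\log M$ and
\begin{equation}\label{e:W}
W:=\e^{h(\cP)-\lambda}\asymp\prod_{z_-<p\le M}(1-h(p))\gg J^{-B},\qquad
\prod_{z_-<p\le M}(1+\tilde h(p))\ll J^B .
\end{equation}
Define $h^*$ multiplicatively on square-free integers by $h^*(p)=(1+1/\lambda_0)(h(p)+2B^2/p^2)$. Then
$h^*(\cQ)=h(\cQ)+O(1)$ for every $\cQ\subset\cP$.

By a \emph{function on $\cQ$} we mean a real function $G(n)$ that depends only on the set of primes of
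$\cQ$ dividing $n$. It can be written uniquely as $G(n)=\sum_{d\mid n}\xi_d$, with $\xi$ supported on the
divisors of $\prod_{p\in\cQ}p$. We put
\begin{equation}\label{e:norm}
\E G=\sum_d\xi_dh(d),\qquad\|G\|=\sum_d|\xi_d|h^*(d).
\end{equation}
Thus $\E G$ is the expectation of $G$ when each $p$ divides $n$ independently with probability $h(p)$.
Both quantities are multiplicative for functions on disjoint sets.

\begin{lemma}\label{l:sym}
Let $\cQ\subset\cP$ and $1+h^*(\cQ)\le\ell\le h(\cQ)+O(1)$. Put $\pi_k=\e^{-\ell}\ell^k/k!$. For a power
series $P$ with non-negative coefficients and $P(1)<\infty$, define $G_P(n)=P_k/\pi_k$, where
$k=\omega_\cQ(n)$. Then
\[ \E G_P\ll P(1),\qquad\|G_P\|\le\ell\sup_{|w|<1}|P(w)\e^{\ell(1-w)}| . \]
If $\ell$ is large enough, then also $\E G_P\gg\sum_{k\le2\ell}P_k$.
\end{lemma}

\begin{proof}
Let $e_k$ be the $k$-th elementary symmetric function of the numbers $a_p=h(p)/(1-h(p))\le h^*(p)$,
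$p\in\cQ$. Then $\Prob(\omega_\cQ=k)\asymp\e^{-\ell}e_k$, and
\[ e_1^k-\binom k2e_1^{k-2}\sum_pa_p^2\le k!\,e_k\le e_1^k\le\ell^k . \]
Since $e_1=\ell-O(1)$ and $\sum a_p^2\le1/25$, both assertions about $\E G_P$ follow.

Next write $P_k/\pi_k=\sum_j\beta_j\binom kj$, so that $\xi_d=\beta_{\omega(d)}$. Then
$\sum_j\beta_j(\ell w)^j/j!=P(w)\e^{\ell(1-w)}$. If $X$ denotes the supremum, Cauchy's bound gives
$|\beta_j|\le Xj!/\ell^j$. Hence $\|G_P\|\le\sum_j|\beta_j|(\ell-1)^j/j!\le\ell X$.
\end{proof}

\begin{lemma}\label{l:eval}
Let $q\le Z^3$, let $\cQ\subset\cP$ contain no divisor of $q$, and let $G$ be a function on $\cQ$. Then
\begin{align*}
\sum_{q\mid c_a,\ \omega_\cQ(c_a)<J}\chi(a)G(c_a)&=Mh(q)\E G
+O\big(\|G\|(\e^{-\Delta}M\tilde h(q)+M^{1-4\theta/5})\big),\\
\sum_{q\mid c_a,\ \omega_\cQ(c_a)\ge J}\chi(a)&\ll\e^{-2\lambda}M\tilde h(q)+M^{1-4\theta/5}.
\end{align*}
\end{lemma}

\begin{proof}
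Let $d,m$ run over the divisors of $\prod_{p\in\cQ}p$. For all $n$,
\[ \Big|G(n)\one_{\omega_\cQ(n)<J}-\sum_{d\mid n,\ \omega(d)<J}\xi_d\Big|
\le\sum_{m\mid n,\ \omega(m)=J}\ \sum_{d\mid m}|\xi_d| . \]
All the $d,m$ here are at most $Z$, so \eqref{e:hyp} applies to $qd$ and $qm$. Since
$|\xi_d|\le d^2\|G\|$, the last term of \eqref{e:hyp} contributes $\ll\|G\|Z^4M^{1-\theta}$.
Moreover,
\[ \sum_{\omega(m)\ge J}\tilde h(m)\sum_{d\mid m}|\xi_d|
\le(1+1/\lambda_0)^{-J}\e^{h^*(\cQ)}\|G\|\ll\e^{-2\lambda-\Delta}\|G\| . \]
This bounds the contribution of the $m$, and it lets us complete the main term to $\E G$. The first
estimate follows. The second follows from the same bounds with $G=1$.
\end{proof}

Let $Y$ be a function on $\cP$ with values in $[0,1]$. A \emph{majorant} of $Y$ is a function $G\ge0$ on
$\cP$ with $G(n)\ge Y(n)$ whenever $\omega_\cP(n)<J$. Its \emph{cost} is
\begin{equation}\label{e:R}
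R(G)=\e^{-\lambda}+\E G+\e^{-\Delta}J^{2B}\|G\| .
\end{equation}
Given $q$ and $z$, let $n^*$ be the product of the primes $p\mid n$ with $p_0<p\le z$ and $p\nmid q$. Let
$S(Y;q,z)$ be the sum of $\chi(a)Y(c_a^*)$ over those $a$ for which $q\mid c_a$ and $c_a^*$ has no prime
factor above $z_-$.

\begin{lemma}\label{l:sieve}
If $G$ is a majorant of $Y$, $q\le Z^2$ and $2\le z\le M$, then
\[ S(Y;q,z)\ll R(G)W\Big(M\hat h(q)\Big(\frac{\log M}{\log z}\Big)^B+M^{1-\theta/2}\Big). \]
\end{lemma}

\begin{proof}
Among the primes $p\le\min\{z,z_+\}$ not dividing $q$, let $\cQ$ consist of those in $\cP$, and $\cR$ of
those above $z_-$. Let $G'$ be the function on $\cQ$ obtained from $G$ by ignoring the other prime factors.
Then $\|G'\|\le\|G\|$. Since $G\ge0$, we also have
$\E G'\le\E G\prod_{p\in\cP\setminus\cQ}(1-h(p))^{-1}$. The weight of $\chi(a)$ in $S(Y;q,z)$ is at most
\[ \one_{\omega_\cQ(c_a)\ge J}+\one_{\omega_\cQ(c_a)<J}\,G'(c_a)\sum_{m\mid c_a}\nu_m^+ . \]
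Apply Lemma~\ref{l:eval} to each $qm$. By Lemma~\ref{l:fund} and \eqref{e:W}, the main terms add up to at most
\[ 2Mh(q)\,\E G'\prod_{p\in\cR}(1-h(p))\ll WM\hat h(q)(\log M/\log z)^B\,\E G . \]
The other terms are
$\ll(\e^{-\Delta}J^B\|G\|+\e^{-2\lambda})M\tilde h(q)+(1+\|G\|)M^{1-3\theta/4}$. This is acceptable,
because $W\gg\max\{J^{-B},\e^{-\lambda}\}$ and $1+\|G\|\le M^{o(1)}R(G)W$.
\end{proof}

\section{The upper bound}

\subsection{Start of the proof}\label{s:start}
Both upper bounds are trivial for bounded $M$. We may also assume $\epsilon\le1$ and
$\Delta\le3\lambda$, so that $J\ll\lambda_0^2$.

Let $y(p)\in[0,1]$ vanish for $p\notin\cP$. Put $y(n)=\prod_{p\mid n}y(p)$ and
$Y(n)=\prod_{p\mid n,\,p\in\cP}y(p)$. Suppose that $f,g\in\cM$ satisfy
\begin{equation}\label{e:fg}
f(n)\le\sum_{d\|n}g(d)y(n/d)\qquad\text{for all }n .
\end{equation}
We first show that every majorant $G$ of $Y$ gives
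\begin{equation}\label{e:red}
\Sigma(f)\ll R(G)WM\sum_{d\le M}g(d)h(d).
\end{equation}
The right side is at least $g(1)M^{1-o(1)}$, and $f(1)\le g(1)$. So terms that save a power of $M$ are
negligible.

Put $\kappa=1+20B\theta^{-1}\log A$, $s_0=\lfloor\theta\log Z/(4\kappa)\rfloor$ and $Z_s=Z^{1/s}$. For
$n=c_a$, let $n_s$ be the largest divisor of $n$ composed of primes $p\le Z_s$. We distinguish two cases:
\begin{enumerate}
\item[(i)] $n_{s_0}>Z$,
\item[(ii)] $n_{s_0}\le Z$.
\end{enumerate}

\subsection{Case (i)}
Since $Z_{s_0}\ll1$, the integer $n$ has a divisor $d\in(Z,Z^2]$ composed of bounded primes. There are
$(\log M)^{O(1)}$ such $d$, and each has $\tilde h(d)\ll Z^{-\theta}=M^{-\theta^2/20}$. Also
$f(n)\ll f(1)M^{\theta^2/100}$. By \eqref{e:hyp}, this case is negligible.

\subsection{Case (ii)}\label{s:ii}
Let $s\ge1$ be minimal with $n_s\le Z$, and put $\beta=\kappa s/\log Z\le\theta/4$. If $s=1$, let
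$m=1$. If $s\ge2$, then $n_{s-1}>Z$, so there is $m\mid n_{s-1}/n_s$ with $Z<n_sm\le Z^2$. In both cases
the prime factors of $m$ lie in $(Z_s,Z_s^2]$, and $1\le\e^{\kappa(1-s)}(n_sm)^\beta$. Since
$\Omega(n/n_s)\le20Bs/\theta$, we get $f(n)\ll\e^{-s}(n_sm)^\beta f(n_s)$.

Let $t_\beta$ be multiplicative with $t_\beta(p^e)=p^{e\beta}-1$. Then \eqref{e:fg} gives
\[ n_s^\beta f(n_s)\le\sum_{k\|n_s}t_\beta(k)F(k)\sum_{d\|n_s/k}g(d)\,y\Big(\frac{n_s}{kd}\Big). \]
The contribution of the present case is therefore
\[ \ll\sum_{s\le s_0}\e^{-s}\sum_{kdm\le Z^2}t_\beta(k)F(k)g(d)m^\beta S(Y;kdm,Z_s). \]
Here $k,d,m$ are pairwise coprime, $k$ is composed of primes $p\le Z_s$, and $m$ of primes in
$(Z_s,Z_s^2]$. We insert Lemma~\ref{l:sieve}. Since $t_\beta(k)F(k)g(d)m^\beta\ll g(1)kdm$, its last term
contributes $\ll R(G)Wg(1)Z^5M^{1-\theta/2}$, which is acceptable. For the first term we use
$t_\beta(p^e)\le e\beta p^{e\beta}\log p$, $Z_s^\beta=\e^\kappa$ and Lemma~\ref{l:arith}(a). They give
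\[ \sum_kt_\beta(k)F(k)\hat h(k)\le\prod_{p\le Z_s}\Big(1+O\Big(\frac{\beta\log p}p\Big)\Big)\ll1,
\qquad\sum_mm^\beta\hat h(m)\ll1 . \]
As $\sum_s\e^{-s}s^B\ll1$, Lemma~\ref{l:arith}(b) completes the proof of \eqref{e:red}.

\subsection{Proof of Theorem~\ref{t:all}}
Take $y=0$ and $g=f$, and put $\ell=1+h^*(\cP)$. By \eqref{e:red}, it suffices to find a function
$G\ge0$ on $\cP$ with $G(1)=1$ and
\begin{equation}\label{e:goal}
R(G)\ll\e^{L-\ell}(2+L)^{O(1)} .
\end{equation}
Put $\Delta'=\Delta-\log(\ell J^{2B})=\Delta-O(\log\lambda_0)$. If $\Delta'<0$, then
$L\ge\lambda-\Delta\ge\lambda-O(\log\lambda_0)$. Thus $\lambda_0\ll2+L$, and $G=1$ satisfies
\eqref{e:goal}.

If $\Delta'\ge0$, take $P$ from Lemma~\ref{l:P} with $c=\Delta'/\ell$, and let $G=\e^{-\ell}G_P$.
Lemma~\ref{l:sym} gives $R(G)\ll\e^{L'-\ell}(2+L')^{3\mu}$, where $L'=L(\ell,\Delta')$. It remains to
compare $L'$ with $L$, and we may assume $L'>0$. Write $\Delta'=\ell(1+\cos\varphi)$. The integrand
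defining $L'$ is supported on $[0,\varphi]$, where it exceeds that of $L$ by at most
$O(\log\lambda_0)$. By \eqref{e:W} and \eqref{e:Lphi}, $\lambda_0\ll\ell\ll L'\varphi^{-3}$. Hence
\[ L'\le L+O\big(\varphi\log(2+L'\varphi^{-3})\big)\le L+O(\log(2+L')). \]
It follows that $L'\le L+O(\log(2+L))$, which proves \eqref{e:goal}.\qed

\subsection{Majorants for a multiplicative function}\label{s:classes}
This subsection does not use the assumption $\Delta\le3\lambda$. Let $f\in\cM$ be multiplicative. Choose an
integer $b$ such that $|\gamma_\sigma(y)-\gamma_\sigma(y')|\le\epsilon/8$ for all $\sigma$ whenever
$|y-y'|\le2/b$. For $1\le i\le b$ let
\[ \cQ_i=\{p\in\cP:\lfloor b\min\{f(p),1\}\rfloor=i\}. \]
If $\lambda$ exceeds a sufficiently large constant, let $I$ be the set of these $i$ with
$h(\cQ_i)\ge\epsilon\lambda/(16b)$. Otherwise let $I=\emptyset$. Put
$\cQ_0=\cP\setminus\bigcup_{i\in I}\cQ_i$. Unless stated otherwise, $i$ runs over $I\cup\{0\}$. Write
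\[ \omega_i=\omega_{\cQ_i},\quad\ell_i=1+h^*(\cQ_i),\quad y_i=\frac ib,\quad
y_i'=\Big(y_i-\frac1{2b}\Big)_+,\quad y_i''=\Big(y_i-\frac1b\Big)_+ . \]
For $i\in I$ the number $\ell_i\asymp\lambda$ is as large as we please. Since $\gamma_\sigma\le2$, we have
\begin{equation}\label{e:round}
\Gamma''_\sigma:=\sum_i\ell_i\gamma_\sigma(y_i'')\le\Gamma_\sigma+\epsilon\lambda/4+O(1)
\qquad(0\le\sigma\le1).
\end{equation}
Let $y(p)=y_i$ on $\cQ_i$, so that $Y=\prod_iy_i^{\omega_i}$, with $0^0=1$. Let $g$ be multiplicative
with $g(p)=f(p)-y(p)$ and $g(p^e)=f(p^e)$ for $e\ge2$. Then $g\in\cM$ and \eqref{e:fg} holds. Put
\[ U=\exp\Big(-\sum_i\ell_i(1-y_i)\Big)\gg\e^{-\lambda}. \]
Comparing Euler products by Lemma~\ref{l:arith}(c), we see that \eqref{e:red} becomes
\begin{equation}\label{e:red2}
\Sigma(f)\ll U^{-1}R(G)\,\cT(f).
\end{equation}

\begin{lemma}\label{l:lossy}
Let $x_i\in[0,1]$ and $L'=\max_\sigma\sigma\big(\sum_i\ell_i\gamma_\sigma(x_i)-\Delta\big)$. Then
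$\prod_ix_i^{\omega_i}$ has a majorant of cost
$\ll J^{O(1)}\exp\big(L'-\sum_i\ell_i(1-x_i)\big)$.
\end{lemma}

\begin{proof}
We treat each of the $J^{O(1)}$ possible values $(k_i)$ of $(\omega_i)$ with all $k_i<J$ separately, and
add up the resulting functions. The precision is shared among the classes in a way that depends on
$(k_i)$. Consider
\[ \mathcal F(\mathbf c,\mathbf r)=\sum_i\big(\ell_iH(c_i,r_i)+k_i\log r_i\big), \]
where $0<r_i\le1$, and $\mathbf c$ lies in the simplex $c_i\ge0$, $\sum\ell_ic_i=\Delta$. We claim that
\begin{equation}\label{e:mm}
\min_{\mathbf c}\sum_i\ell_iH(c_i,r_i)\le L'+\sum_i\ell_ix_i(1-r_i).
\end{equation}
If $\sum\ell_iK_{r_i}(0)\le\Delta$, choose $c_i\ge K_{r_i}(0)$, and the left side is $0$. Otherwise
there is $\sigma\in(0,1]$ with $\sum\ell_iK_{r_i}(\pi\sigma)=\Delta$. For $c_i=K_{r_i}(\pi\sigma)$ the sum equals
$\sum_i\frac{\ell_i}\pi\int_0^{\pi\sigma}K_{r_i}-\sigma\Delta$. So \eqref{e:mm} follows from
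\eqref{e:gamma}.

The function $\mathcal F$ is continuous and convex in $\mathbf c$. It is concave in $(\log r_i)$,
because $N'_\psi\ge0$ in Lemma~\ref{l:psi}. The simplex is compact, so the minimax theorem \cite{Si}
gives $\min_{\mathbf c}\sup_{\mathbf r}\mathcal F=\sup_{\mathbf r}\min_{\mathbf c}\mathcal F$. Fix a
minimising $\mathbf c$. From \eqref{e:mm} and $(\ell xr)^k/k!\le\e^{\ell xr}$ we obtain
\[ \exp\big(\sup_{\mathbf r}\mathcal F(\mathbf c,\mathbf r)\big)
\prod_i\e^{-\ell_i}\frac{(\ell_ix_i)^{k_i}}{k_i!}\le\exp\Big(L'-\sum_i\ell_i(1-x_i)\Big). \]
Take $P^{(i)}$ from Lemma~\ref{l:prob} with parameters $\ell_i$, $c_i$ and $\rho=1-1/J$. Let
$G=\prod_iG_{P^{(i)}}$, the $i$-th factor being a function on $\cQ_i$. Then $\E G\ll1$ and
$\|G\|\ll J^{O(1)}\e^\Delta$ by Lemma~\ref{l:sym}. When $(\omega_i)=(k_i)$, Lemma~\ref{l:prob}(b) and
the last display give
\[ \prod_ix_i^{k_i}\ll J^{O(1)}\exp\Big(L'-\sum_i\ell_i(1-x_i)\Big)G .\qedhere \]
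\end{proof}

The factor $J^{O(1)}$ can be avoided on the integers that matter most. Let $Y_0=Y$ if
$\omega_i\ge y_i'\ell_i$ for all $i\in I$, and let $Y_0=0$ otherwise.

\begin{lemma}\label{l:typ}
The function $Y_0$ has a majorant of cost
$\ll U\big(1+J^{2B}\e^{\Gamma_0''-\Delta+O(\sqrt{\lambda_0})}\big)$.
\end{lemma}

\begin{proof}
We take a product over the classes. On $\cQ_0$ we use $\one_{\omega_0=0}$. It has mean
$\ll\e^{-\ell_0}$ and norm at most $\e^{\ell_0}=\e^{-\ell_0}\e^{\ell_0\gamma_0(0)}$.

Now let $i\in I$ and omit the index. Take $P$ from Lemma~\ref{l:prob} with $c=\gamma_0(y'')$ and
$\rho=1-\ell^{-1/2}$. By part (c) and Chebyshev's inequality, $P$ gives mass at least $1/2$ to an interval
$\mathcal I\subset[0,y'\ell]$ of length $O(\sqrt\ell)$. For $j\ge0$ put
$Q_j=2\max_{n\in\mathcal I}y^{j+n}\pi_{j+n}$. Then $(PQ)_k\ge y^k\pi_k$ for $k\ge y'\ell$, so
$G_{PQ}\ge y^\omega$ when $\omega\ge y'\ell$. The sequence $y^k\pi_k$ is unimodal, with sum
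$\e^{-\ell(1-y)}$ and maximum $\ll\ell^{-1/2}\e^{-\ell(1-y)}$. Hence $Q(1)\ll\e^{-\ell(1-y)}$. By
Lemma~\ref{l:sym},
\[ \E G_{PQ}\ll\e^{-\ell(1-y)},\qquad
\|G_{PQ}\|\ll\e^{-\ell(1-y)}\e^{\ell\gamma_0(y'')+O(\sqrt\ell)}.\qedhere \]
\end{proof}

\subsection{Proof of Theorem~\ref{t:mult}}
Apply Lemma~\ref{l:lossy} with $x_i=y_i$. By \eqref{e:round}, $L'\le L_f+\epsilon\lambda/4+O(1)$. Since
$J^{O(1)}\ll\e^{\epsilon\lambda/2}$, the first assertion follows from \eqref{e:red2}.

Now let $\Delta\ge\Delta^+(f)+\epsilon\lambda$. Let $Y^{(i)}$ be obtained from $Y$ by replacing $y_i$ with
$y_i'$. Then
\[ Y\le Y_0+\sum_{i\in I}(y_i/y_i')^{y_i'\ell_i}\,Y^{(i)}. \]
By Lemma~\ref{l:typ} and \eqref{e:round}, $Y_0$ has a majorant of cost $O(U)$. Lemma~\ref{l:lossy} applies
to $Y^{(i)}$ with $L'=O(1)$. So the $i$-th term adds a cost
\[ \ll UJ^{O(1)}\exp\big(\ell_i(y_i'\log(y_i/y_i')+y_i'-y_i)\big)\ll U, \]
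because $\ell_i\gg\lambda$ and its coefficient is a negative constant. We conclude by \eqref{e:red2}.\qed

\section{The lower bound}\label{s:low}

We prove Theorem~\ref{t:low}, keeping the notation of \S\ref{s:classes}. We may assume
$\epsilon\le1$ and $\Delta=\Gamma_0+\epsilon\lambda+\Delta_0$. Then $\Delta\le(\log\log M)^2$ for
$M\ge M_0$. The implied constants below do not depend on $\Delta_0$. Since
$J\ll(\lambda_0+\Delta_0)^2$, the inequality \eqref{e:round} gives
\begin{equation}\label{e:small}
J^{2B}\e^{\Gamma_0''-\Delta+O(\sqrt{\lambda_0})}\ll\e^{-\Delta_0/2}.
\end{equation}

Let $D$ be a large constant, and let $e_p$ be the least $e\ge2$ with $p^e>D$. Call $n$ \emph{good} if
$p^{e_p}\nmid n$ for all $p\le z_+$. A good $n\le M^B$ has $O_D(1)$ prime factors, counted with
multiplicity, that are repeated or lie outside $(p_0,z_+]$. Hence
\[ f(n)\gg_D\prod_{p\mid n,\ p_0<p\le z_+}(g(p)+y(p)). \]
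Let $\mathcal D$ be the set of square-free $d\le Z$ composed of primes in $(p_0,z_+]$ with
$\sum_{p\mid d}1/p\le4AB$. Let $Y_1=Y$ if $\omega_i\ge y_i'\ell_i+1$ for all $i\in I$, and let $Y_1=0$
otherwise. Then $Y_1\le Y_0$, and $Y_1(pn)\le Y_0(n)$ for every prime $p$. Expanding the product and
subtracting the terms that are not good, we obtain
\begin{equation}\label{e:lowstart}
\Sigma(f)\gg_D\sum_{d\in\mathcal D}g(d)\Big(S(Y_1;d,z_+)
-\sum_{p\le z_+}S\big(Y_0;\operatorname{lcm}(d,p^{e_p}),z_+\big)\Big).
\end{equation}

Put $\Pi=\prod_{p_0<p\le z_+}(1+g(p)h(p))$. By Lemmas~\ref{l:sieve} and~\ref{l:typ} and by
\eqref{e:small}, the subtracted terms add up to
\begin{equation}\label{e:bad}
\ll UWM\Pi\sum_ph(p^{e_p})+M^{1-\theta/4}\ll D^{-\theta/2}UWM\Pi+M^{1-\theta/4}.
\end{equation}
Here we used $h(p^{e_p})\le B\min\{p^{-2},D^{-\theta}\}$.

We now bound $S(Y_1;d,z_+)$ from below for $d\in\mathcal D$. Remove the primes dividing $d$ from each
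$\cQ_i$, without changing $\ell_i$, and let $\cQ$ be the union of the new classes. Lemma~\ref{l:sym}
still applies, because $\sum_{p\mid d}h(p)\ll1$. For $i\in I$, take the distribution $P$ used in
Lemma~\ref{l:typ} and shift it to the right so that its mean is $y_i\ell_i+O(1)$. Call the result
$P^{(i)}$. For a constant $T$ define
\[ G_1=\e^{\ell_0}\one_{\omega_0=0}\prod_{i\in I}G_{P^{(i)}},\qquad
G_2=G_1\sum_{i\in I}\frac{(\omega_i-y_i\ell_i)^2}{T^2\ell_i}. \]
The variance of $P^{(i)}$ is $O(\ell_i)$, so Lemma~\ref{l:sym} gives $\E G_1\gg1$ and
$\E G_2\ll T^{-2}$. Fix $T$ so that $\E G_2\le\E G_1/8$. Multiplying $P^{(i)}_k$ by $(k-y_i\ell_i)^2$ amounts to
applying $(w\frac d{dw}-y_i\ell_i)^2$. By Cauchy's bound, this multiplies the estimate of
Lemma~\ref{l:prob}(a) on $|w|\le1$ by $O(\ell_i^2)$. Thus
\[ \|G_1\|+\|G_2\|\ll\e^{\Gamma_0''+O(\sqrt{\lambda_0})}. \]

If $G_1>G_2$, then $\omega_0=0$ and $|\omega_i-y_i\ell_i|\le T\sqrt{\ell_i}$ for all $i\in I$. For such
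$k=\omega_i$, Stirling's formula and Lemma~\ref{l:prob}(b) give
\[ y_i^k\e^{-\ell_i}\ell_i^k/k!\gg\e^{-\ell_i(1-y_i)}\ell_i^{-1/2}\ge\e^{-\ell_i(1-y_i)}P^{(i)}_k . \]
Hence $Y_1\ge c_1U(G_1-G_2)$ on the integers coprime to $d$, for a constant $c_1>0$. Apply
Lemma~\ref{l:fund} to the primes in $(z_-,z_+]$ not dividing $d$. Since $G_1,G_2\ge0$, we get
\[ S(Y_1;d,z_+)\ge c_1U\sum_{d\mid c_a,\ \omega_\cQ(c_a)<J}\chi(a)
\sum_{m\mid c_a}\big(\nu_m^-G_1(c_a)-\nu_m^+G_2(c_a)\big). \]
We evaluate this by Lemma~\ref{l:eval}. The main term is
$\gg UWMh(d)(\frac12\E G_1-2\E G_2)\gg UWMh(d)$. By \eqref{e:W}, \eqref{e:small} and
$\tilde h(d)\ll h(d)$, the error is $\ll\e^{-\Delta_0/2}UWMh(d)+M^{1-\theta/2}$. For large $\Delta_0$ this
shows that
\begin{equation}\label{e:main}
S(Y_1;d,z_+)\ge c_2UWMh(d)-O(M^{1-\theta/2}),
\end{equation}
where $c_2>0$ is independent of $D$.

Finally, weight the square-free integers composed of primes in $(p_0,z_+]$ by $gh/\Pi$. The mean of
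$\sum_{p\mid d}1/p$ is at most $AB$, and the mean of $\log d$ is at most $AB\log z_+\le\frac14\log Z$. Markov's
inequality gives $\sum_{d\in\mathcal D}g(d)h(d)\ge\Pi/2$. Also $UW\Pi\ge M^{-o(1)}$. For large $D$, the
estimates \eqref{e:lowstart}--\eqref{e:main} therefore yield
\[ \Sigma(f)\gg UWM\Pi\gg M\e^{-\lambda}\exp\Big(\sum_{p\le M}f(p)h(p)\Big). \]
The extra assumption on $h$ gives $\sum_{e\ge2}f(p^e)h(p^e)\ll p^{-2}$, so the right side is
$\gg\cT(f)$.\qed

\section{Optimality}

We work in the setting of Theorem~\ref{t:opt}. Let $\mathbf n$ be the random square-free integer that is
divisible by each prime $p$ independently with probability $h(p)$. We shall perturb its law. The next
lemma plays the part that the Liouville function plays in Selberg's parity example.

\begin{lemma}\label{l:pert}
Let $r_p\in[0,1]$. Put $r(n)=\prod_{p\mid n}r_p$, $V(t)=\sum_ph(p)K_{r_p}(t)$ and
\[ \Lambda(r)=\frac1\pi\int_0^\pi(V(t)-\Delta)_+\,dt\le\lambda . \]
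There is a real function $\alpha$ such that $|\alpha(n)-\e^{\Lambda(r)}r(n)|\le1$ for all $n$, and
\[ \E[\alpha(\mathbf n)\one_{d\mid\mathbf n}]\ll\e^{-\Delta}h(d)\prod_{p\mid d}(1+4B/p)
\qquad\text{for all }d. \]
\end{lemma}

\begin{proof}
Let $\Theta$ be the bounded outer function with boundary modulus $\e^{(V-\Delta)_+}$ and
$\Theta(0)=\e^{\Lambda(r)}$. Define
\[ \alpha(n)=\Re\frac1{2\pi}\int_{|t|\le\pi,\ V(t)>\Delta}\Theta(\e^{it})
\prod_{p\mid n}b_{r_p}(\e^{it})\,dt . \]
The mean of the integrand over the whole circle is $\e^{\Lambda(r)}r(n)$, and on the omitted set the
integrand has modulus $1$. This gives the first claim.

For the second, let $d$ be square-free and write $\zeta_p=b_{r_p}(\e^{it})$. Then
\[ |1-h(p)+h(p)\zeta_p|^2=1-2h(p)(1-h(p))K_{r_p}(t). \]
Since $K_r\le2$ and $\sum h(p)^2\ll1$, it follows that
\[ \Big|\E\Big[\one_{d\mid\mathbf n}\prod_{p\mid\mathbf n}\zeta_p\Big]\Big|
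=h(d)\prod_{p\nmid d}|1-h(p)+h(p)\zeta_p|\ll h(d)\e^{-V(t)}\prod_{p\mid d}\e^{2h(p)} . \]
On the domain of integration $|\Theta|\e^{-V}=\e^{-\Delta}$, and $\e^{2h(p)}\le1+4B/p$.
\end{proof}

Rankin's trick with exponent $(\log\log M)^2/\log M$ gives
\begin{equation}\label{e:rankin}
\E\big[A^{\omega(\mathbf n)}\one_{\mathbf n>\sqrt M}\big]
\le\exp\big(3A\lambda-\tfrac12(\log\log M)^2\big)=o(\e^{-3\lambda}).
\end{equation}
Suppose that $\varpi\ge0$, and that $\varpi-1$ is a linear combination of at most two functions from
Lemma~\ref{l:pert} with coefficients in $[-2,2]$. Then $\varpi\ll\e^\lambda$. Take
\[ \mathcal A=\mathbb N\cap[1,M],\qquad c_n=n,\qquad\chi(n)=M\,\Prob(\mathbf n=n)\,\varpi(n). \]
For $d\le\sqrt M$ we have $\Prob(d\mid\mathbf n,\ \mathbf n>M)\le h(d)\Prob(\mathbf n>\sqrt M)$. By
\eqref{e:rankin} and Lemma~\ref{l:pert}, this sequence is equidistributed with precision $\Delta$, with the
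constants described in Theorem~\ref{t:opt}. It remains to choose $\varpi$.

\subsection{Proof of Theorem~\ref{t:opt}(a)}
Let $\sigma$ attain the maximum defining $L_f$. If $\sigma>0$, let $r_p$ attain the maximum in
\eqref{e:gamma} for $y=f(p)$. If $\sigma=0$, let $r_p=1$. Restricting the integral defining $\Lambda(r)$ to
$[0,\pi\sigma]$ gives
\[ \Lambda(r)\ge L_f+\sum_ph(p)f(p)(1-r_p). \]
Take $\varpi=1+\alpha$, so that $\varpi(n)\ge\e^{\Lambda(r)}r(n)\ge0$. By \eqref{e:rankin},
\begin{align*}
\Sigma(f)&\ge M\e^{\Lambda(r)}\Big(\prod_p\big(1-h(p)+h(p)f(p)r_p\big)-o(\e^{-3\lambda})\Big)\\
&\gg M\exp\Big(L_f-\lambda+\sum_ph(p)f(p)\Big)\ge\e^{L_f}\cT(f).
\end{align*}
This is the required bound.\qed

\subsection{Proof of Theorem~\ref{t:opt}(b)}
Lemma~\ref{l:arith}(c) gives $M\,\E f(\mathbf n)\ll\cT(f)$. So $\varpi=1$ suffices for bounded $\lambda$,
and we may assume that $\lambda$ is large. By Lemma~\ref{l:gamma}(a), and since $\Phi$ increases to $2$,
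there are $0\le x_p\ll1$ with $\Phi(x_p)-x_pf(p)\ge\gamma_0(f(p))-\epsilon/4$. Put
\[ \sigma=\lambda^{-2/3},\qquad r_p=\e^{-\sigma x_p},\qquad X=\sum_ph(p)f(p)x_p,\qquad
\zeta(n)=\e^{\sigma X}r(n). \]
For $j=1,2$ let $\alpha_j$ be the function attached to $(r_p^j)$ by Lemma~\ref{l:pert}. Integrating over
$[0,\pi j\sigma]$ and using Lemma~\ref{l:gamma}(a), we find that
\[ \Lambda(r^j)\ge j\sigma\Big(\sum_ph(p)\Phi(x_p)-\Delta-O(\lambda\sqrt\sigma)\Big)
\ge j\sigma(X+\epsilon\lambda/2). \]
Hence $\eta_j:=\e^{j\sigma X-\Lambda(r^j)}\le\eta:=\exp(-\epsilon\lambda^{1/3}/2)$, and
$|\eta_j\alpha_j-\zeta^j|\le\eta$. The function
\[ \varpi=1+\frac{\eta_2\alpha_2-2\eta_1\alpha_1}{1+3\eta} \]
therefore satisfies $0\le\varpi\le(1-\zeta)^2+6\eta$. For $j=1,2$ we have
\[ \frac{\E[f(\mathbf n)\zeta(\mathbf n)^j]}{\E f(\mathbf n)}
=\e^{j\sigma X}\prod_p\Big(1-\frac{h(p)f(p)(1-r_p^j)}{1-h(p)+h(p)f(p)}\Big)
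=\e^{O(\sigma+\sigma^2\lambda)}=1+O(\lambda^{-1/3}). \]
Expanding $(1-\zeta)^2$ now gives
$\Sigma(f)\le M\,\E[f(\mathbf n)\varpi(\mathbf n)]\ll\lambda^{-1/3}\cT(f)$.\qed

\end{document}
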